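\documentclass[journal,onecolumn,11pt]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{baseline}{Baseline}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\im}{im}

\begin{document}
\title{Two-way Function Computation via Channel Emulation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We revisit the four-node deterministic network in which each of two pairs of nodes must compute the modulo-$2$ sum of the sources held by the other pair. Shin and Suh determined its capacity region by designing schemes for elementary subnetworks and combining them regime by regime. We give a short, self-contained proof of their theorem for all channel parameters. The main step shows that the levels left over by a linear computation code in one direction can be used to emulate a channel with a stronger weak link in the other direction. Applying this step recursively achieves the whole region with zero error.
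\end{abstract}

\section{Introduction}
When a network has links in both directions, a node can shape what it sends according to what it has heard. The study of such \emph{interaction} goes back to Shannon~\cite{Shannon61}. Its simplest form, feedback, leaves the capacity of a memoryless point-to-point channel unchanged~\cite{Shannon56}, but can give an unbounded gain in an interference channel~\cite{SuhTse}. A gain remains when feedback has to share a backward channel with other traffic~\cite{SuhWangTse}. Suh, Cho and Tse~\cite{SuhChoTse} showed that both directions can even operate at their perfect-feedback capacities at once.

The same questions arise when the receivers want a \emph{function} of the sources. For multicasting a modulo-$2$ sum over the Avestimehr-Diggavi-Tse (ADT) model~\cite{ADT}, the capacity was found without feedback in~\cite{SGG} and with perfect feedback in~\cite{SuhGastpar}. Shin and Suh introduced the two-way problem in~\cite{Shin14} and determined its capacity region in~\cite{Shin18}. Theirs is the only earlier proof we know. It decomposes both channels into elementary subchannels and gives separate schemes for a list of pairings, one of which needs a multi-layer, nested form of retrospective decoding. It then matches the subchannels in four parameter regimes, each with further subcases.

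In this work, we prove the same theorem with a single construction. We use feedback only to \emph{emulate a better channel}, and run a non-feedback code over the result. One lemma (Lemma~\ref{lem:glue}) glues two forward channels into one whose weak link has larger rank, while the backward channel keeps computing at the full rate of its code. The backward channel in that lemma may itself be emulated, so the case in which both directions need help follows by induction. No pairing of subchannels or list of corner points is needed.

Several ingredients come from earlier work. The non-feedback code is built from the three-level alignment code of~\cite{SGG}. Superimposing feedback on fresh symbols and removing it by interference neutralization~\cite{Mohajer} is the method of~\cite{SuhChoTse,Shin18}. Adding a decoded sum to trade one source for the other appears in~\cite[Remark~2]{Shin18}. Our recursion finishes its tasks in last-in, first-out order, as retrospective decoding does~\cite{SuhChoTse}, and it is modeled on the cancellation lemma for resource inequalities of Devetak, Harrow and Winter~\cite{DHW}. What we add is the gluing lemma and the reduction of the theorem to it. No result of these papers is assumed.

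\section{Model}
All vectors and matrices are over $\mathbb{F}_2$. For square matrices $A$ and $B$ of the same size, the \emph{channel $(A,B)$} maps inputs $(X_1,X_2)$ to outputs
\begin{align}
Y_1=AX_1+BX_2,\qquad Y_2=BX_1+AX_2 .
\end{align}
We call $A$ the direct link and $B$ the cross link. In a \emph{forward} channel, node $k$ sends $X_k$ and node $\tilde k$ receives $Y_k$ $(k=1,2)$. In a \emph{backward} channel, node $\tilde k$ sends $\tilde X_k$ and node $k$ receives $\tilde Y_k$.

The physical forward channel is $(G^{q-n},G^{q-m})$, where $m,n\ge0$ are integers, $q=\max(m,n)$, and $G$ is the $q\times q$ shift matrix. Its direct and cross links have ranks $n$ and $m$. The physical backward channel is defined in the same way from $(\tilde m,\tilde n)$. Each time slot provides one use of each.

Node $k$ holds $S_k\in\mathbb{F}_2^{K}$ and node $\tilde k$ holds $\tilde S_k\in\mathbb{F}_2^{\tilde K}$. The four sources are independent and uniform. At time $i$ the inputs are
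\begin{align}
X_{ki}=f_{ki}(S_k,\tilde Y_k^{i-1}),\qquad \tilde X_{ki}=\tilde f_{ki}(\tilde S_k,Y_k^{i-1}).
\end{align}
After $N$ slots, nodes $\tilde1,\tilde2$ must output $F:=S_1+S_2$, and nodes $1,2$ must output $\tilde F:=\tilde S_1+\tilde S_2$. As in both the schemes and the converse of~\cite{Shin18}, a node decodes from its received signals and its own source. The capacity region $\mathcal{C}$ is the closure of the set of rate pairs $(R,\tilde R)=(K/N,\tilde K/N)$ attainable with error probability tending to zero as $N\to\infty$.

We will use two observations repeatedly.

\emph{Relabeling.} Exchanging the names of nodes $\tilde 1$ and $\tilde 2$ leaves the task unchanged. It exchanges the direct and cross links of every channel, in both directions.

\emph{Invertibility.} If $T$ is nilpotent, the channel $(I,T)$ is a bijection from input pairs to output pairs, since it is the identity plus the nilpotent map $(X_1,X_2)\mapsto(TX_2,TX_1)$. The physical forward channel has this form when $m<n$, and after relabeling when $m>n$.

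\section{Main Results}
\begin{thm}[Two-way Computation Capacity~\cite{Shin18}]\label{thm:main}
The region $\mathcal{C}$ consists of the nonnegative pairs $(R,\tilde R)$ with
\begin{align}
R&\le C_{\sf pf},\label{eq:pf}\\
\tilde R&\le \tilde C_{\sf pf},\label{eq:pfb}\\
R+\tilde R&\le m+\tilde m,\label{eq:cross}\\
R+\tilde R&\le n+\tilde n.\label{eq:direct}
\end{align}
Here $C_{\sf pf}:=\frac23\max(m,n)$ if $m\ne n$, and $C_{\sf pf}:=n$ if $m=n$. The quantity $\tilde C_{\sf pf}$ is defined likewise from $(\tilde m,\tilde n)$.
\end{thm}
\begin{IEEEproof}
Section~\ref{sec:ach} proves achievability and Section~\ref{sec:conv} proves the converse.
\end{IEEEproof}

Two known one-way results help in reading the theorem.
\begin{baseline}[No Feedback~\cite{SGG}]
Without feedback, the forward computation capacity is $\min\{m,n,C_{\sf pf}\}$.
\end{baseline}
\begin{baseline}[Perfect Feedback~\cite{SuhGastpar}]
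With free and unlimited feedback, it is $C_{\sf pf}$.
\end{baseline}

Theorem~\ref{thm:main} says that both perfect-feedback capacities can be reached together exactly when $C_{\sf pf}+\tilde C_{\sf pf}\le\min\{m+\tilde m,\,n+\tilde n\}$.

\begin{remark}[What Do the Sum Bounds Mean?]
Suppose $m<R\le C_{\sf pf}$. The baselines show that the only obstacle to a non-feedback code of rate $R$ is a shortage of $R-m$ cross levels. Written as $R-m\le\tilde m-\tilde R$, bound~\eqref{eq:cross} says that the backward channel has that many cross levels to spare. Our scheme moves these levels from one direction to the other. $\square$
\end{remark}

\section{Proof of Achievability}\label{sec:ach}
We begin with a toy example, turn it into a general lemma, and then apply the lemma recursively.

A \emph{procedure} is a fixed finite sequence of channel uses and local operations. It \emph{emulates} one use of a channel if, whatever inputs the two transmitters are given at its start, the two receivers hold the corresponding outputs at its end. A procedure may use both directions, and may deliver sums of fresh source bits along the way. Since emulation is exact for all inputs, an emulated use can replace an actual use inside any other procedure.

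\subsection{Example: $(m,n)=(0,1)$, $(\tilde m,\tilde n)=(2,1)$}
The forward channel has no cross link. We will make two uses of it behave as one use of the $(m,n)=(1,2)$ channel. Let node $k$ be given the bits $(x_k,x_k')$, and let nodes $\tilde 1$ and $\tilde 2$ hold source bits $\tilde a$ and $\tilde b$.

\textbf{Stage 1:} Node $k$ sends $x_k$ to node $\tilde k$.

\textbf{Stage 2:} Node $\tilde1$ sends $(\tilde a+x_1,\,x_1)$ and node $\tilde 2$ sends $(\tilde b+x_2,\,x_2)$. Node $1$ receives $(\tilde b+x_2,\ \tilde a+x_1+x_2)$. Adding the two entries and $x_1$ gives it $\tilde a+\tilde b$. It also holds a corrupted copy $x_2+\tilde b$ of $x_2$.

\textbf{Stage 3:} Node $1$ cannot remove $\tilde b$, but by adding $\tilde a+\tilde b$ it can replace $\tilde b$ with $\tilde a$. It sends $x_1'+x_2+\tilde a$, and node $\tilde 1$ subtracts its own bit $\tilde a$.

Node $\tilde 1$ now holds $(x_1,\,x_1'+x_2)$, and by symmetry node $\tilde 2$ holds $(x_2,\,x_2'+x_1)$. These are the outputs of the $(1,2)$ channel. The backward channel has delivered one sum, which is all it can do without feedback. Its second cross level has become a forward cross level.

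\subsection{Linear codes and gluing}
\begin{definition}[Linear Code]
An \emph{$r$-code} for the channel $(A,B)$ consists of matrices $V_1,V_2,D_1,D_2$ with
\begin{align}
D_1AV_1=D_1BV_2=D_2BV_1=D_2AV_2=I_r .\label{eq:code}
\end{align}
\end{definition}
If transmitter $k$ sends $V_ks_k$, where $s_k\in\mathbb{F}_2^r$, then $D_1Y_1=D_2Y_2=s_1+s_2$. Every channel has a $0$-code, and having an $r$-code is preserved by relabeling. Note that~\eqref{eq:code} forces $\rank B\ge r$.

\begin{lemma}[Non-feedback Code]\label{lem:code}
Let $T$ be a nilpotent $d\times d$ matrix. The channel $(I,T)$ has an $r$-code for every integer $r$ with $0\le r\le\min\{\rank T,\frac23d\}$.
\end{lemma}
\begin{IEEEproof}
See the Appendix.
\end{IEEEproof}

The next lemma is the general form of the example.

\begin{lemma}[Gluing]\label{lem:glue}
Let $T$ and $T'$ be nilpotent matrices, let $(\tilde A,\tilde B)$ be a backward channel with an $r$-code, and let $j$ be an integer with
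\begin{align}
0\le j\le\min\{\dim\ker T,\ \dim\ker T',\ \rank\tilde B-r\}.\label{eq:j}
\end{align}
There is a nilpotent matrix $\hat T$, whose size is the sum of the sizes of $T$ and $T'$, with
\begin{align*}
\rank\hat T=\rank T+\rank T'+j
\end{align*}
and the following property. One use each of the forward channel $(I,T)$, the backward channel $(\tilde A,\tilde B)$ and the forward channel $(I,T')$, in this order, emulate one use of the forward channel $(I,\hat T)$ and also deliver $r$ fresh backward sums to both nodes $1$ and $2$.
\end{lemma}
\begin{IEEEproof}
By~\eqref{eq:j}, we can choose a matrix $\Lambda$ that maps $\ker T$ onto $\mathbb{F}_2^j$, and an injective matrix $\Gamma$ with $j$ columns such that $\im\Gamma\cap\im T'=\{0\}$. Set
\begin{align*}
\hat T:=\begin{bmatrix}T&0\\ \Gamma\Lambda&T'\end{bmatrix}.
\end{align*}
This matrix is nilpotent, since it is block triangular with nilpotent diagonal blocks. Its kernel is $(\ker T\cap\ker\Lambda)\times\ker T'$, which has dimension $\dim\ker T-j+\dim\ker T'$. So $\hat T$ has the stated rank.

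Let node $k$ be given the input $(X_k,X_k')$. We must deliver $(Y_k,Y_k')$ to node $\tilde k$, where
\begin{align*}
Y_1&=X_1+TX_2,& Y_1'&=X_1'+T'X_2'+\Gamma\Lambda X_2,\\
Y_2&=X_2+TX_1,& Y_2'&=X_2'+T'X_1'+\Gamma\Lambda X_1.
\end{align*}
Within this proof, $\tilde S_1,\tilde S_2\in\mathbb{F}_2^r$ denote the fresh backward source bits and $\tilde F$ their sum. By \emph{interference} we mean any fixed linear function of $(\tilde S_1,\tilde S_2)$.

\textbf{Stage 1:} Node $k$ sends $X_k$ over $(I,T)$, and node $\tilde k$ receives $Y_k$.

\textbf{Stage 2:} Let $V_k,D_k$ be the code for $(\tilde A,\tilde B)$. By~\eqref{eq:code}, the $r$ rows of $D_k\tilde B$ are independent. Since $\rank\tilde B\ge r+j$, we can append $j$ rows to $D_k$ to obtain a matrix $P_k$ such that $P_k\tilde B$ has full row rank. Let $Q_k$ be a right inverse of $P_k\tilde B$.

Node $\tilde k$ sends $V_k\tilde S_k+M_kY_k$, with $M_1,M_2$ to be chosen. Node $1$ computes
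\begin{align}
P_1\tilde Y_1=P_1(\tilde AV_1\tilde S_1+\tilde BV_2\tilde S_2)+P_1(\tilde AM_1+\tilde BM_2T)X_1+P_1(\tilde BM_2+\tilde AM_1T)X_2\label{eq:rx}
\end{align}
and subtracts the $X_1$ term, which it knows. Node $2$ does the same with the indices exchanged. Let $\Lambda_0$ be $\Lambda$ with $r$ zero rows placed on top. We choose $M_1,M_2$ to solve
\begin{align}
M_2=Q_1(\Lambda_0+P_1\tilde AM_1T),\qquad M_1=Q_2(\Lambda_0+P_2\tilde AM_2T).\label{eq:fix}
\end{align}
This system has the form $M=M^{(0)}+\Phi(M)$, where $M=(M_1,M_2)$ and $\Phi$ is linear. Each application of $\Phi$ contributes a right factor $T$, so $\Phi$ is nilpotent and a solution exists.

By~\eqref{eq:fix}, the last term of~\eqref{eq:rx} equals $\Lambda_0X_2$. The top $r$ entries of what remains at node $1$ are therefore exactly $\tilde F$, by~\eqref{eq:code}. The bottom $j$ entries are $\Lambda X_2$ plus interference. In the same way, node $2$ obtains $\tilde F$, and $\Lambda X_1$ plus interference.

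\textbf{Stage 3:} Let $\Psi$ be the input-output map of $(I,T')$, which is invertible, and put
\begin{align*}
(\Delta_1,\Delta_2):=\Psi^{-1}(\Gamma\Lambda X_2,\ \Gamma\Lambda X_1).
\end{align*}
The inputs $X_k'+\Delta_k$ would produce exactly the outputs $Y_k'$. Each $\Delta_k$ is a linear function of $(\Lambda X_1,\Lambda X_2)$, so node $k$ can compute a vector $\hat\Delta_k$ equal to $\Delta_k$ plus interference. The inputs $X_k'+\hat\Delta_k$ would produce $Y_k'$ plus interference. Since $(\tilde S_k,\tilde F)$ determines $(\tilde S_1,\tilde S_2)$ linearly, these outputs can be written as
\begin{align*}
Y_k'+E_k\tilde S_k+E_k'\tilde F\qquad(k=1,2)
\end{align*}
for fixed matrices $E_k,E_k'$. Both transmitters know $\tilde F$, so both can compute
\begin{align*}
(\Theta_1,\Theta_2):=\Psi^{-1}(E_1'\tilde F,\ E_2'\tilde F).
\end{align*}
Node $k$ sends $X_k'+\hat\Delta_k+\Theta_k$ over $(I,T')$. Node $\tilde k$ receives $Y_k'+E_k\tilde S_k$ and subtracts $E_k\tilde S_k$.
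\end{IEEEproof}

\subsection{Generalization to arbitrary $(m,n)$, $(\tilde m,\tilde n)$}
Fix a nonnegative pair $(R,\tilde R)$ satisfying \eqref{eq:pf}--\eqref{eq:direct}. Since $\mathcal{C}$ is closed, we may assume that $R$ and $\tilde R$ are rational. Choose a positive multiple $N_0$ of $3$ such that $N_0R$ and $N_0\tilde R$ are integers, and let $N_t:=2^tN_0$. We regard $N$ parallel uses of the physical forward channel as one use of a block diagonal channel, whose links have ranks $Nn$ and $Nm$.

\begin{lemma}[Recursion]\label{lem:rec}
For every $t\ge0$ there is a procedure, called a \emph{forward block of order $t$}, that emulates one use of a forward channel $(A,B)$ and has these properties:
\begin{itemize}
\item[(i)] $\rank A\ge N_tn$ and $\rank B\ge N_tm$.
\item[(ii)] If $t\ge1$, then $(A,B)$ has an $N_tR$-code.
\item[(iii)] The procedure consists of $N_t$ physical forward uses and, if $t\ge 1$, two backward blocks of order $t-1$. If $t\ge2$, the channel use emulated by each of these two blocks delivers $N_{t-1}\tilde R$ fresh backward sums.
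\end{itemize}
There is also a \emph{backward block of order $t$}, with the same properties for the opposite direction.
\end{lemma}
\begin{IEEEproof}
We induct on $t$, for both directions together. A block of order $0$ is just $N_0$ parallel physical uses. Let $t\ge1$; by symmetry it suffices to build the forward block. Let $(\tilde A,\tilde B)$ be the channel emulated by a backward block of order $t-1$. It has an $r$-code, where $r:=N_{t-1}\tilde R$ if $t\ge2$ and $r:=0$ if $t=1$.

If $m=n$, then $N_t$ parallel uses form the channel $(I,I)$ of size $N_tn$, which has an $N_tR$-code because $R\le n$. We run the two backward blocks separately, each with its $r$-code.

Now let $m\ne n$. The constraints \eqref{eq:pf}--\eqref{eq:direct} and properties (i)--(iii) are preserved by relabeling, so we may assume $m<n$. Split the $N_t$ physical uses into three equal groups. Each group is a channel $(I,T)$, where $T$ is nilpotent of size $N_tn/3$ and rank $N_tm/3$. Put
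\begin{align*}
j:=N_{t-1}\max\{R-m,0\}.
\end{align*}
We check~\eqref{eq:j}. By~\eqref{eq:pf}, $R-m\le\frac23n-m\le\frac23(n-m)$, so
\begin{align*}
j\le\tfrac23N_{t-1}(n-m)=\dim\ker T .
\end{align*}
If $R\le m$, then $j=0\le\rank\tilde B-r$ by~\eqref{eq:code}. If $R>m$, then property (i) of the backward block and~\eqref{eq:cross} give
\begin{align*}
\rank\tilde B-r\ge N_{t-1}(\tilde m-\tilde R)\ge N_{t-1}(R-m)=j .
\end{align*}

Glue the first two groups by Lemma~\ref{lem:glue}, with one backward block supplying the use of $(\tilde A,\tilde B)$. The resulting cross link has a kernel of dimension $2\dim\ker T-j\ge j$. We can therefore glue the resulting channel to the third group, using the second backward block. This gives (iii). The emulated channel is $(I,B)$, where $B$ is nilpotent of size $N_tn$ and
\begin{align*}
\rank B=N_tm+2j=N_t\max\{m,R\}.
\end{align*}
This gives (i). Since $N_tR\le\min\{\rank B,\frac23N_tn\}$, Lemma~\ref{lem:code} gives (ii).
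\end{IEEEproof}

\textbf{Counting the rates:} Let $L\ge1$ and $t=2L-1$. Run a forward block of order $t$, and send fresh source bits over the emulated channel with its $N_tR$-code. For each $s=0,\dots,t$, this procedure contains $2^{t-s}$ blocks of order $s$, which are forward for odd $s$ and backward for even $s$. The blocks of order $s$ account for $2^{t-s}N_s=N_t$ physical uses in their own direction. Together they deliver $N_tR$ sums if $s$ is odd, and $N_t\tilde R$ sums if $s$ is even and positive.

In total, the procedure makes $N:=LN_t$ physical uses in each direction. It delivers $NR$ forward sums and $N(1-\frac1L)\tilde R$ backward sums, without error.

\textbf{Scheduling:} The procedure is a sequence of $2N$ steps, each a single physical use in one direction. To use both directions at once, we pipeline $p$ copies that carry different source bits. Divide time into frames of $N$ slots, and let copy $c$ perform its step $i$ in frame $c+i-1$. Each frame contains at most one instance of each step, so it needs at most $N$ uses in each direction. Every input depends only on the sender's source and on signals it received in earlier frames, so the scheme is causal. It occupies $p+2N-1$ frames and achieves
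\begin{align*}
\frac{p}{p+2N-1}\left(R,\ \Big(1-\frac1L\Big)\tilde R\right).
\end{align*}
Letting $p\to\infty$ and then $L\to\infty$ shows that $(R,\tilde R)\in\mathcal{C}$. $\square$

\begin{remark}[Why Is There No Circularity?]
Stage 3 of Lemma~\ref{lem:glue} needs the backward sums to have been decoded. Decoding them may need help from the forward channel, but this help comes from blocks of lower order, which carry other source bits. The chain ends at order $0$, where the channel carries only feedback. That order is one of $2L$ of equal cost, so the loss vanishes. $\square$
\end{remark}

\section{Proof of Converse}\label{sec:conv}
We prove \eqref{eq:pf} and \eqref{eq:cross}. Bound~\eqref{eq:pfb} then follows by exchanging the two directions, and~\eqref{eq:direct} by relabeling. The arguments are shortened forms of those in~\cite{Shin18}. By Fano's inequality there is $\epsilon_N\to0$ such that, for $k=1,2$,
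\begin{align}
H(F|Y_k^N,\tilde S_k)\le N\epsilon_N,\qquad H(\tilde F|\tilde Y_k^N,S_k)\le N\epsilon_N.\label{eq:fano}
\end{align}

\emph{Proof of \eqref{eq:pf} (Perfect-feedback Bound):} If $m=n$, then $K=H(F|\tilde S_1)\le H(Y_1^N)+N\epsilon_N\le N(n+\epsilon_N)$.

Let $m\ne n$. Write $\tilde S:=(\tilde S_1,\tilde S_2)$ and $Z:=(Y_1^N,Y_2^N,\tilde S)$. Then
\begin{align*}
2N\max(m,n)&\ge H(Y_1^N|\tilde S)+H(Y_2^N|\tilde S)\\
&=H(Y_1^N,Y_2^N|\tilde S)+I(Y_1^N;Y_2^N|\tilde S)\\
&\stackrel{(a)}{\ge} I(S_1,S_2;Y_1^N,Y_2^N|\tilde S)+I(F;Y_2^N|\tilde S)-H(F|Y_1^N,\tilde S)\\
&\stackrel{(b)}{\ge} 2K-H(S_1|Z)-H(S_2|Z)+K-2N\epsilon_N\\
&\stackrel{(c)}{\ge} 3K-4N\epsilon_N .
\end{align*}
Step $(a)$ uses $I(F;Y_2^N|\tilde S)\le I(Y_1^N;Y_2^N|\tilde S)+H(F|Y_1^N,\tilde S)$. Step $(b)$ uses the independence of the sources and~\eqref{eq:fano}. For $(c)$, Lemma~\ref{lem:rect} below gives $H(S_1|Z)=H(S_1|Z,S_2)=H(F|Z,S_2)\le N\epsilon_N$, and the same holds for $S_2$. Hence $R\le\frac23\max(m,n)$.

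\emph{Proof of \eqref{eq:cross} (Cut-set Bound):} Let $W$ be the signals that nodes $1$ and $\tilde1$ put on their cross links during the $N$ slots, so that $H(W)\le N(m+\tilde m)$. By induction on time, $(W,S_2,\tilde S_2)$ determines everything that nodes $2$ and $\tilde 2$ send and receive. By~\eqref{eq:fano},
\begin{align*}
K+\tilde K=H(F,\tilde F|S_2,\tilde S_2)\le H(W)+H(F,\tilde F|W,S_2,\tilde S_2)\le N(m+\tilde m+2\epsilon_N).
\end{align*}
Hence $R+\tilde R\le m+\tilde m$.

The remaining lemma is~\cite[Lemma~2]{Shin18}. We prove it by the rectangle argument of communication complexity~\cite{KN}.

\begin{lemma}\label{lem:rect}
If $m\ne n$, then $S_1$ and $S_2$ are conditionally independent given $Z$.
\end{lemma}
\begin{IEEEproof}
Fix a value $z$ of positive probability. By invertibility, $z$ determines the forward inputs $x_{ki}$. Through the encoders $\tilde f_{ki}$ it also determines the backward inputs, and hence the backward outputs $\tilde y_{ki}$. Let $\tilde S$ take its value in $z$. By induction on time, a pair $(s_1,s_2)$ produces $z$ if and only if $f_{ki}(s_k,\tilde y_k^{i-1})=x_{ki}$ for all $i$ and for $k=1,2$. Each of these conditions involves only one of $s_1,s_2$. So, given $Z=z$, the pair $(S_1,S_2)$ is uniform on a product set.
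\end{IEEEproof}

\section{Conclusion}
We gave a proof of the Shin-Suh capacity theorem in which interaction has one job, namely to raise the rank of a weak link by using spare levels of the opposite channel. The two sum bounds say that enough spare levels exist, and the two individual bounds say that a non-feedback code then suffices. It would be interesting to know whether a similar emulation argument applies to asymmetric channels, or to the two-way interference channel of~\cite{SuhChoTse}.

\appendix[Proof of Lemma~\ref{lem:code}]
For the ADT channels the lemma is essentially the achievability result of~\cite{SGG}. We need it for every nilpotent matrix. The following claim, which is in the spirit of Rosenbrock's control structure theorem~\cite{Rosenbrock}, gives this directly.

\emph{Claim:} Let $T$ be a nilpotent map on a space of dimension $d$, and let $r\le\min\{\rank T,\frac23d\}$ be an integer. There are vectors $u_1,\dots,u_g$ and $w_1,\dots,w_h$, with $2g+h\ge r$, such that the $3g+2h$ vectors $u_i,Tu_i,T^2u_i,w_\ell,Tw_\ell$ are linearly independent.

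We induct on $d$. If $T^2=0$, take $g=0$ and choose the $w_\ell$ so that the $Tw_\ell$ form a basis of $\im T$.

Otherwise $\ker T^2$ is a proper subspace of $\ker T^3$. Choose $u\in\ker T^3\setminus\ker T^2$, and if $\rank T=r$, choose it outside $\im T$ as well. This is possible. Indeed, if $\rank T=r$, then $T$ has $d-r\ge d/3$ Jordan blocks, so some block has size at most $3$. A generator of that block lies in $\ker T^3\setminus\im T$. Thus $\ker T^2$ and $\ker T^3\cap\im T$ are both proper subspaces of $\ker T^3$, and no vector space is a union of two proper subspaces.

The span $U$ of $u,Tu,T^2u$ is $T$-invariant and has dimension $3$. The nilpotent map induced on the quotient by $U$ has rank $\dim(U+\im T)-3$. This is always at least $\rank T-3$, and it equals $\rank T-2$ when $u\notin\im T$. By the choice of $u$, it is at least $r-2$. Also $r-2\le\frac23(d-3)$. Apply the induction hypothesis to the quotient with $r-2$, lift the resulting vectors, and add $u$ to the list of the $u_i$. This proves the claim.

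We now build the code. For each $u=u_i$ we use the three-level code of~\cite{SGG}. Transmitter $1$ sends $au+a'Tu$ and transmitter $2$ sends $b'u+bTu$, where $a,a'$ and $b,b'$ are their source bits. The outputs are
\begin{align*}
Y_1=a\,u+(a'+b')\,Tu+b\,T^2u,\qquad Y_2=b'u+(a+b)\,Tu+a'\,T^2u ,
\end{align*}
and each linearly determines both $a+b$ and $a'+b'$. For each $w=w_\ell$, the transmitters send $aw$ and $bw$ with new bits $a,b$. The outputs $aw+b\,Tw$ and $bw+a\,Tw$ each determine $a+b$. Superimpose all these signals. By linear independence, each receiver can read off every coefficient, and so obtains $2g+h\ge r$ sums. Setting any surplus source bits to zero gives an $r$-code. $\square$

\end{document}
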